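\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{context*}{Fixed context}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Cs}{$\mathrm{C}^*$}

\begin{document}

\title[Nuclear dimension of graph algebras]{Graph \Cs-algebras have nuclear dimension at most one}
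\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a directed graph. We prove that the nuclear dimension of $C^*(E)$ is at most one, without any assumption on $E$. For a countable graph it is therefore one if there is a cycle, and zero otherwise. This answers a question of Evington, Ng, Sims, and White. The proof cuts the graph along a wandering projection and uses a Wold decomposition of what remains. The approximations come from a joint function of two commuting decompositions of the identity, one by the distance to the wandering subspace and one by the spectrum of the unitary part. No classification theory is needed. The result covers all Cuntz--Krieger algebras and the quantum spheres, including quantum $\mathrm{SU}(2)$.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Let $E$ be a directed graph, and let $C^*(E)$ be the universal \Cs-algebra generated by a Cuntz--Krieger $E$-family. A \Cs-algebra has \emph{nuclear dimension} at most $k$, in the sense of Winter and Zacharias \cite{WZ10}, if its identity map is a point-norm limit of sums $\varphi_0\psi_0+\dotsb+\varphi_k\psi_k$. Here each $\psi_i$ is a completely positive contraction into a finite dimensional \Cs-algebra, and each $\varphi_i$ is a completely positive order zero contraction going back. The summands are known as \emph{colours}. We shall prove that two colours suffice for $C^*(E)$, whatever the graph. This answers \cite[Question~C]{ENSW}, which is recorded as a conjecture in \cite{Chan}.

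A number of cases are in the literature. The Cuntz algebras $\mathcal O_n$ were treated in \cite{WZ10}, the Toeplitz algebra in \cite{BW}, and the Cuntz--Toeplitz algebras in \cite{Easo}. The bound one is proved in \cite{RST} for graph algebras with an AF quotient by a purely infinite ideal that has finitely many ideals, and in \cite{BGSW} for all separable nuclear $\mathcal O_\infty$-stable algebras. It is proved in \cite{aHW} for stably finite graph algebras, and in \cite{ENSW} for a class of extensions of commutative algebras by Kirchberg algebras. For graphs with Condition~(K), the bound two is obtained in \cite{FS}. The difficulty in general is that circle algebras, elementary algebras, and purely infinite algebras can alternate in a composition series of any length, while the general estimate for an extension \cite[Proposition~2.9]{WZ10} adds up the numbers of colours. We know of no earlier bound that is valid for all graphs.

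We do not use a composition series. Our construction resembles the method by which de Jeu and Pinto \cite{dJP} analyse doubly non-commuting isometries. Each of their isometries gives a decomposition of the identity, the pure part of which is the sum of the translates of a wandering projection. These decompositions commute. Multiplying them splits the space into summands of the form $\ell^2\otimes W$, on which the unitary members of the tuple are determined by their action on the wandering subspace $W$. A similar situation arises inside a graph algebra. There is a projection that wanders for a large number of steps, and its translates give a first decomposition. The short cycles that escape this projection give unitaries. A function of these unitaries can be placed on the wandering subspace and carried along to its translates, and it then gives a second decomposition that commutes with the first. Our two colours come from a joint function of both.

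The paper is organised as follows.

Section~\ref{sec:one_colour} deals with maps that can be approximated using one colour. Proposition~\ref{res:lifting} shows that this property can be tested modulo an ideal of compact operators. The idea that such an ideal can share a colour with the quotient is due to Brake and Winter \cite{BW}, and was developed in \cite{Easo,GT}. We also include Lemma~\ref{res:ladder}, a form of the device behind Voiculescu's theorem on homotopy and quasidiagonality \cite{Voi}.

In Section~\ref{sec:space} we construct the wandering projection. This rests on a one-sided version of Krieger's marker lemma \cite{Kri}; forward marker sets of this kind are also used in Borel combinatorics, see \cite{CJMST}. Treating the short periodic orbits separately is an idea that was used for homeomorphisms by Hirshberg and Wu \cite{HW}.

In Section~\ref{sec:wold} we cut the graph at a given distance from the wandering projection. The resulting subalgebra has a very simple Wold decomposition; see Proposition~\ref{res:wold}, and \cite{MS} for Wold decompositions of correspondences in general. Its pure part is an ideal of compact operators, and its unitary part consists of matrix algebras over the circle.

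Section~\ref{sec:colours} contains the main step. Close to a short cycle one has to divide the circle between the two colours, whereas further away one has to divide the paths. The obvious way of passing from the one division to the other needs a third colour. We avoid it by observing that every sufficiently distant part of the tree of paths into a vertex recurs infinitely often in that tree. These spare copies, together with a slow rotation as in Berg's technique \cite{Berg}, absorb the transition; see Proposition~\ref{res:colour_zero}.

The result on nuclear dimension is then assembled in Section~\ref{sec:dimension}; see Theorem~\ref{res:main}. That section ends with some consequences and with the example of quantum $\mathrm{SU}(2)$.

\begin{remark*}
Proposition~\ref{res:lifting} by itself shows that an ideal of compact operators never raises the nuclear dimension; see Corollary~\ref{res:compact_extension}. We make no claim about extensions by arbitrary ideals, or about graphs of higher rank.
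\end{remark*}

Our conventions are these. A graph is a quadruple $E=(E^0,E^1,r,s)$. A path $\mu=\mu_1\dotsm\mu_k$ of length $|\mu|=k$ satisfies $r(\mu_i)=s(\mu_{i+1})$, and the vertices are the paths of length zero. A Cuntz--Krieger $E$-family consists of mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$, and such that $p_v=\sum_{s(e)=v}s_es_e^*$ whenever this sum is finite and non-empty. We put $s_\mu=s_{\mu_1}\dotsm s_{\mu_k}$ and $s_v=p_v$. A sink is a vertex that emits no edges.

The general case will be reduced to the following one, in which we work from Lemma~\ref{res:generators} to the end of Section~\ref{sec:colours}.

\begin{context*}
$E$ is a finite graph without sinks, $A=C^*(E)$, and
\[
\cF=\{1\}\cup\{s_e: e\in E^1\}.
\]
The compact space of infinite paths $x=x_1x_2\dotsm$ is denoted by $X$, and $\sigma\colon X\to X$ deletes the first edge.
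\end{context*}

The cylinder of all infinite paths that begin with $\mu$ is denoted by $Z(\mu)$. We regard $C(X)$ as a subalgebra of $A$ by letting $1_{Z(\mu)}=s_\mu s_\mu^*$. Then $1_{\sigma^{-1}(V)}s_e=s_e1_V$ for all clopen sets $V$.

We abbreviate `completely positive and contractive' to c.p.c. Two facts about a c.p.c.\ order zero map $\varphi$ on a finite dimensional \Cs-algebra will be needed. If its values lie in a von Neumann algebra, then $\varphi(x)=b\pi(x)$ for a $*$-homomorphism $\pi$ into that algebra and a positive contraction $b$ in it that commutes with the range of $\pi$. If its values lie in a quotient \Cs-algebra, then it has a c.p.c.\ order zero lift. See \cite{WZ09} for the first fact; the second follows from it and the projectivity of cones over finite dimensional \Cs-algebras \cite[Chapter~10]{Lor}.

\section{Approximation with one colour}\label{sec:one_colour}

It is convenient to have a name for the maps that need only one colour. Until Lemma~\ref{res:generators}, $A$ is any unital \Cs-algebra and $\cF$ is any finite subset of $A$.

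\begin{definition}
Let $\varepsilon>0$. A map $T$ from $A$ into a \Cs-algebra $Q$ is \emph{$(\cF,\varepsilon)$-flat} if there are a finite dimensional \Cs-algebra $\cM$, a c.p.c.\ map $\psi\colon A\to\cM$, and a c.p.c.\ order zero map $\varphi\colon\cM\to Q$ such that $\norm{\varphi\psi(a)-T(a)}<\varepsilon$ for all $a\in\cF$.
\end{definition}

The first result allows us to disregard compact operators. An ideal will be called \emph{elementary} if it is a finite direct sum $\bigoplus_k\cK(H_k)$, where the Hilbert spaces $H_k$ may have any dimension.

\begin{proposition}\label{res:lifting}
Let $B$ be a \Cs-subalgebra of $A$ that contains the unit. Let $\Theta\colon A\to Q$ be a map whose restriction to $B$ is a surjective $*$-homomorphism with elementary kernel $I$. Suppose that $T\colon A\to A$ is c.p.c., that $T(\cF)\subseteq B$, and that $\Theta T$ is $(\cF,\varepsilon)$-flat. Then $T$ is $(\cF,2\varepsilon)$-flat.
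\end{proposition}

\begin{proof}
Choose $\cM$, $\psi$, and $\varphi$ for $\Theta T$, and lift $\varphi$ to a c.p.c.\ order zero map $\widetilde\varphi\colon\cM\to B$. For $a\in\cF$ we can write
\[
T(a)=\widetilde\varphi\psi(a)+k_a+r_a,\qquad k_a\in I,\quad \norm{r_a}<\varepsilon.
\]
Let $I=\bigoplus_k\cK(H_k)$, and let $\kappa\colon B\to\bigoplus_k\cB(H_k)$ be the action of $B$ on $I$ by multipliers. It is isometric on $I$, so $\kappa\oplus\Theta$ is injective on $B$. Write $\kappa\widetilde\varphi(x)=b\pi(x)$ as in Section~\ref{sec:intro}.

Let $\delta>0$, and let $b'$ be a Borel step function of $b$ with $\norm{b-b'}<\delta$. Together with $\pi(\cM)$ and the projections onto the $H_k$, it generates a finite dimensional unital \Cs-algebra $\cN$. Every finite dimensional subspace of $\bigoplus_kH_k$ is contained in a finite dimensional $\cN$-invariant one, and the projection onto the latter lies in $I$. Hence there is a projection $P\in I$ that commutes with $\cN$ and satisfies $\norm{k_a-Pk_aP}<\delta$ for all $a\in\cF$. Since $[P,\widetilde\varphi(x)]$ lies in $I$, its norm can be computed using $\kappa$, and is at most $2\delta\norm{x}$.

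Put $\varphi'(x)=(1-P)\widetilde\varphi(x)(1-P)$. Then $\Theta\varphi'=\varphi$ and $\kappa\varphi'(x)=(1-P)b(1-P)\pi(x)$, where $(1-P)b(1-P)$ commutes with $\pi(\cM)$. Both of these maps have order zero, and so $\varphi'$ has order zero. Consequently, $(y,x)\mapsto y+\varphi'(x)$ is a c.p.c.\ order zero map from the finite dimensional algebra $PIP\oplus\cM$ into $A$.

By Arveson's extension theorem, the identity map of $PIP$ extends to a c.p.c.\ map $\chi\colon A\to PIP$. The map $a\mapsto(\chi(PT(a)P),\psi(a))$ is c.p.c. For $a\in\cF$ we have $PT(a)P\in PIP$, so that the composite of our two maps sends $a$ to $PT(a)P+\varphi'\psi(a)$. The difference between $T(a)$ and this element is the sum of $k_a-Pk_aP$, of $r_a-Pr_aP$, and of the off-diagonal part of $\widetilde\varphi\psi(a)$ with respect to $P$. Its norm is at most $\delta+2\norm{r_a}+2\delta\norm{a}$, which is less than $2\varepsilon$ for small $\delta$.
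\end{proof}

The following consequence is not needed later. For the Toeplitz algebra, the Cuntz--Toeplitz algebras, and commutative quotients, it was proved in \cite{BW}, \cite{Easo}, and \cite{GT}, respectively.

\begin{corollary}\label{res:compact_extension}
If $I$ is an elementary ideal of a unital \Cs-algebra $A$, then $\dimnuc A=\dimnuc A/I$.
\end{corollary}

\begin{proof}
Passing to a quotient does not raise the nuclear dimension. For the converse, let $\Theta$ be the quotient map, and suppose that $\sum_{i=0}^k\varphi_i\psi_i$ is within $\varepsilon$ of the identity on $\Theta(\cF)$. Choose c.p.c.\ lifts $\widetilde\varphi_i$ of the $\varphi_i$. If $e$ is sufficiently far out in a quasicentral approximate unit of $I$, then each $a\in\cF$ is within $2\varepsilon$ of
\[
e^{1/2}ae^{1/2}+\sum_{i=0}^k(1-e)^{1/2}\,\widetilde\varphi_i\psi_i\Theta(a)\,(1-e)^{1/2}.
\]
Let $T_i(a)$ be the $i$-th term of the sum, with $e^{1/2}ae^{1/2}$ added to it if $i=0$. Each $T_i$ is c.p.c., and $\Theta T_i=\varphi_i\psi_i\Theta$. By Proposition~\ref{res:lifting}, each $T_i$ is $(\cF,\delta)$-flat for every $\delta>0$.
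\end{proof}

Next, we record how a circle is divided between two colours. For an integer $m\geq1$, put
\begin{equation}\label{eq:c0}
c_0(z)=\tfrac12\bigl(1+\operatorname{Re}z^{7m}\bigr)\qquad(z\in\TT).
\end{equation}

\begin{lemma}\label{res:arcs}
Let $\cM$ be finite dimensional, and let $\Psi\colon A\to C(\TT,\cM)$ be a c.p.c.\ map such that $\norm{\Psi(a)(z)-\Psi(a)(z')}\leq|z-z'|$ for all $a\in\cF$ and $z,z'\in\TT$. Then $c_0\Psi$ and $(1-c_0)\Psi$ are $(\cF,1/m)$-flat.
\end{lemma}

\begin{proof}
Let $g$ be $c_0$ or $1-c_0$. The set where $g>0$ is the union of $7m$ disjoint open arcs $J$ of length $2\pi/(7m)<1/m$. Choose $z_J\in J$, and define $\psi\colon A\to\bigoplus_J\cM$ and $\varphi\colon\bigoplus_J\cM\to C(\TT,\cM)$ by $\psi(a)=(\Psi(a)(z_J))_J$ and $\varphi((y_J)_J)=\sum_Jg1_Jy_J$.
\end{proof}

The next lemma says that a fine enough sample of a path of operators absorbs every point of that path.

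\begin{lemma}\label{res:ladder}
Let $m\geq1$, and put $\theta_j=j/m$ for $j=0,\dotsc,2m$. There is a continuous path $(v_\theta)_{\theta\in[0,2]}$ of unitary scalar matrices of order $2m+1$ with the following property. If $(R_\theta)_{\theta\in[0,2]}$ are operators on a Hilbert space such that $\norm{R_\theta-R_{\theta'}}\leq\delta$ whenever $|\theta-\theta'|\leq1/m$, then, for all $\theta$,
\[
\bigl\lVert v_\theta(R_0\oplus R_{\theta_1}\oplus\dotsb\oplus R_{\theta_{2m}})v_\theta^*-R_\theta\oplus R_{\theta_1}\oplus\dotsb\oplus R_{\theta_{2m}}\bigr\rVert\leq2\delta .
\]
\end{lemma}

\begin{proof}
Number the coordinates $0,\dotsc,2m$, and put $v_0=1$. For $\theta_j\leq\theta\leq\theta_{j+1}$, let $v_\theta$ be $v_{\theta_j}$ followed by the rotation of the coordinates $0$ and $j+1$ through the angle $\frac\pi2(m\theta-j)$. By induction, conjugation by $v_{\theta_j}$ turns the given direct sum into
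\[
R_{\theta_j}\oplus R_{\theta_0}\oplus\dotsb\oplus R_{\theta_{j-1}}\oplus R_{\theta_{j+1}}\oplus\dotsb\oplus R_{\theta_{2m}}.
\]
Let $\theta_j\leq\theta\leq\theta_{j+1}$. In the coordinates other than $0$ and $j+1$, the entries above are within $\delta$ of the required ones, and the further rotation does not affect them. In the coordinates $0$ and $j+1$, both the rotated block and the required block are within $\delta$ of $R_{\theta_j}\oplus R_{\theta_j}$, because this operator commutes with the rotation.
\end{proof}

From here on we are in the fixed context. It will be enough to approximate the generators.

\begin{lemma}\label{res:generators}
Let $(\Phi_m)$ be a sequence of completely positive maps on $A$ such that $\Phi_m(a)\to a$ for all $a\in\cF$. Then $\Phi_m(a)\to a$ for all $a\in A$.
\end{lemma}

\begin{proof}
Since $\Phi_m(1)\to1$, the sequence is bounded and induces a unital completely positive map $\Phi\colon A\to\ell^\infty(A)/c_0(A)$. We identify $A$ with the constant sequences, so that $\Phi(s_e)=s_e$. The Schwarz inequality gives $\Phi(s_es_e^*)\geq s_es_e^*$. Both sides have sum $1$ over $E^1$, so equality holds. As $s_e^*s_e$ is a sum of projections $s_fs_f^*$, it is fixed by $\Phi$ too. Hence every $s_e$ lies in the multiplicative domain of $\Phi$, and $\Phi$ is the inclusion map.
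\end{proof}

\section{Space decomposition along a wandering projection}\label{sec:space}

\emph{In this section and the next one, $N\geq1$ is a given integer.} We are looking for a clopen subset of $X$ that no orbit visits twice within $N$ steps. The points of small period cannot visit such a set at all, but we can arrange that they are the only exceptions.

\begin{lemma}\label{res:markers}
There is a clopen set $U\subseteq X$ such that
\begin{enumerate}
\item the sets $U,\sigma^{-1}(U),\dotsc,\sigma^{-N}(U)$ are pairwise disjoint;
\item if $\sigma^k(x)\notin U$ for all $k\geq0$, then $\sigma^p(x)=x$ for some $p$ with $1\leq p\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $V$ separated if $V\cap\sigma^{-j}(V)=\emptyset$ for $1\leq j\leq N$. Part~(1) asks that $U$ be separated. Let $C_1,\dotsc,C_l$ be the cylinders of those paths of length $2N+1$ that, as words, have no period in $\{1,\dotsc,N\}$. Each $C_i$ is separated. Starting from $U^{(0)}=\emptyset$, define
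\[
V_i=C_i\setminus\bigcup_{j=0}^N\sigma^{-j}(U^{(i-1)}),\qquad
U^{(i)}=V_i\cup\Bigl(U^{(i-1)}\setminus\bigcup_{j=1}^N\sigma^{-j}(V_i)\Bigr).
\]
By induction, each $U^{(i)}$ is clopen and separated. The forward orbit of every point of $U^{(i-1)}$ meets $U^{(i)}$, and then the same is true for every point of $C_i$. Put $U=U^{(l)}$.

Suppose that the forward orbit of $x$ misses $U$. Then it misses every $C_i$, so that every block of $2N+1$ consecutive edges of $x$ has a period at most $N$. Let $x_i\dotsm x_{i+2N}$ have period $p\leq N$, let the next block have period $p'\leq N$, and put $k=i+2N+1$. Using the second block, the first block, and the second block again, we find that $x_k=x_{k-p'}=x_{k-p'-p}=x_{k-p}$. So the second block has period $p$ as well. By induction, $x$ has the period of its first block.
\end{proof}

We fix such a set $U$. For $0\leq j\leq N$, we put $U_j=\sigma^{-j}(U)$ and $P_j=1_{U_j}$, and we say that the points of $U_j$ have \emph{level} $j$. Let $X_0$ be the set of points whose forward orbit misses $U$. It is a finite union of periodic orbits. We also put $X_n=\sigma^{-n}(X_0)$ for $1\leq n\leq N$.

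\begin{proposition}[Space decomposition]\label{res:space}\quad
\begin{enumerate}
\item The partial isometries $s_\nu P_0$ with $|\nu|\leq N$ have mutually orthogonal ranges, and $P_j=\sum_{|\nu|=j}s_\nu P_0s_\nu^*$. Moreover, $P_js_e=s_eP_{j-1}$ for $1\leq j\leq N$.
\item For $1\leq n\leq N$, the finite set $X_n$ is the disjoint union of $X_0$ and the set of all paths $\nu u$ such that $u\in U$, $\sigma(u)\in X_0$, and $|\nu|<n$. The point $\nu u$ has level $|\nu|$, and it determines $\nu$ and $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(1) follows from the disjointness of the sets $U_j$ and from $\sum_{|\nu|=j}s_\nu s_\nu^*=1$. For part~(2), let $x\in X_n\setminus X_0$, and let $k\geq1$ be minimal with $\sigma^k(x)\in X_0$. The orbit of $u=\sigma^{k-1}(x)$ meets $U$ and that of $\sigma(u)$ does not, so $u\in U$. Hence $x$ has the stated form, with $|\nu|=k-1<n$. The converse holds because $\sigma(X_0)\subseteq X_0$, and the uniqueness holds because a point has at most one level.
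\end{proof}

Thus $P_0$ is wandering for $N$ steps. In any representation of $A$, the range of $P_0+\dotsb+P_N$ is a direct sum, over the vertices $w$, of tensor products
\[
\ell^2(\{\nu: r(\nu)=w,\ |\nu|\leq N\})\otimes\operatorname{ran}(P_0p_w).
\]
Below the top level, the generators act on the first leg only. The second leg is the wandering subspace, and it is there that we shall place the information about the periodic orbits in $X_0$.

\section{Wold decomposition for the cut algebras}\label{sec:wold}

Choose $L\geq1$ so large that each of the projections $s_\nu P_0s_\nu^*$ with $|\nu|\leq N$ is a sum of projections $q_\mu=s_\mu s_\mu^*$ with $|\mu|=L$. For a non-empty subset $S$ of $\{1,\dotsc,N\}$, the \emph{cut algebra} $B_S$ is the \Cs-subalgebra of $A$ that is generated by the $q_\mu$ with $|\mu|=L$ and by the elements
\[
s_e\Bigl(1-\sum_{j\in S}P_{j-1}\Bigr)\qquad(e\in E^1).
\]
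In other words, we remove the passage from level $j-1$ to level $j$ for $j\in S$. This algebra contains the unit, all $p_w$, and all $P_j$, and it becomes smaller as $S$ grows. We write $B_n$ for $B_{\{n\}}$. If $1\leq k=|\nu|<n$, then
\begin{equation}\label{eq:in_cut}
s_\nu P_0=(s_{\nu_1}P_{k-1})(s_{\nu_2}P_{k-2})\dotsm(s_{\nu_k}P_0)\in B_n .
\end{equation}

To describe the unitary part of $B_S$, we choose a base point in each periodic orbit in $X_0$. For $z\in\TT$, let $\omega_z\colon X\to\TT$ be equal to $z$ at the base points and to $1$ elsewhere. There is a representation $\pi_z$ of $A$ on $\ell^2(X)$ in which $C(X)$ acts by multiplication and
\[
\pi_z(s_e)\delta_x=\begin{cases}\omega_z(ex)\,\delta_{ex}&\text{if }r(e)=s(x_1),\\0&\text{otherwise.}\end{cases}
\]
Divide $X_n$ into classes according to the periodic orbit in which a point ends, and let $\cM_n$ be the algebra of operators on $\ell^2(X_n)$ that are block diagonal for this partition. Compressing $\pi_z(a)$ to $\ell^2(X_n)$ defines a unital completely positive map
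\[
\Theta_n\colon A\to C(\TT,\cM_n).
\]
The continuity in $z$ is clear for polynomials in the generators and their adjoints, and follows in general by approximation. We note that
\begin{equation}\label{eq:lipschitz}
\norm{\Theta_n(a)(z)-\Theta_n(a)(z')}\leq|z-z'|\qquad(a\in\cF).
\end{equation}
If $X_0$ is empty, then $\cM_n$ is the zero algebra, and what follows remains valid.

\begin{proposition}[Wold decomposition]\label{res:wold}
Let $S$ be a non-empty subset of $\{1,\dotsc,N\}$, let $n=\min S$, and let $I_S$ be the ideal of $B_S$ that is generated by $\sum_{j\in S}P_j$. Then:
\begin{enumerate}
\item $I_S$ is elementary;
\item $\ell^2(X_n)$ reduces $\pi_z(B_S)$ for all $z\in\TT$;
\item the restriction of $\Theta_n$ to $B_S$ is a $*$-homomorphism onto $C(\TT,\cM_n)$ with kernel $I_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the finite graph whose vertices and edges are the paths in $E$ of length $L$ and $L+1$, respectively, where an edge $f$ runs from $f_1\dotsm f_L$ to $f_2\dotsm f_{L+1}$. The $q_\mu$ and the elements $t_f=s_{f_1}q_{r(f)}$ form a Cuntz--Krieger $G$-family, and the infinite paths in $G$ correspond to the points of $X$. Let $G_S$ be obtained from $G$ by deleting all edges that are emitted by a vertex $\mu$ with $Z(\mu)\subseteq\bigcup_{j\in S}U_j$. By the choice of $L$, these are the edges $f$ with $Z(r(f))\subseteq\bigcup_{j\in S}U_{j-1}$. Hence $B_S$ is generated by the Cuntz--Krieger $G_S$-family that remains, and the projections at the sinks of $G_S$ add up to $\sum_{j\in S}P_j$. The infinite paths in $G_S$ correspond to the points $x$ with $\sigma^k(x)\notin U$ for all $k\geq n$, that is, to the points of $X_n$.

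(1) The ideal $I_S$ is the closed span of the elements $t_\alpha t_\beta^*$, where $\alpha$ and $\beta$ are paths in $G_S$ that end at the same sink. Since such paths cannot be extended, these elements form one system of matrix units for each sink; compare \cite[Section~2]{KPR}.

(2) Prefixing an edge of $G_S$ to an infinite path in $G_S$, or deleting the first edge from it, gives an infinite path in $G_S$ again.

(3) By part~(2), $\Theta_n$ is multiplicative on $B_S$. It annihilates $I_S$, since $X_n$ misses $U_j$ for $j\geq n$. We now work modulo $I_S$. Iterating the Cuntz--Krieger relation shows that $q_\mu=\sum t_\alpha t_\alpha^*$, where $\alpha$ runs through the paths in $G_S$ of a given length $k$ that start at $\mu$. If $\mu$ emits no infinite path in $G_S$, then this sum is empty for large $k$, so that $q_\mu=0$. In general, therefore, only the initial segments $\alpha$ of points of $X_n$ contribute.

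Since $X_n$ is finite, its points have different initial segments once $k$ is large. We thus obtain mutually orthogonal projections $e_x$ for $x\in X_n$, independent of large $k$, whose sum is $1$. For $y\in X_n$ with first edge $f$ in $G_S$, the element $w_y=t_fe_{\sigma(y)}$ is a partial isometry from $e_{\sigma(y)}$ to $e_y$. Each $t_f$ is a sum of elements $w_y$, and each $q_\mu$ is a sum of projections $e_x$, so the $w_y$ generate $B_S/I_S$. Furthermore, $\Theta_n(w_y)(z)$ is $\omega_z(y)$ times the matrix unit that sends $\delta_{\sigma(y)}$ to $\delta_y$.

The pairs $(y,\sigma(y))$ where $y$ is not a base point form a spanning tree of each class in $X_n$. The corresponding $w_y$ and the $e_x$ therefore generate matrix units for a copy of $\cM_n$. For a base point $y$, the element $w_y$ is a unitary in the corner of $e_y$ times one of these matrix units. Amplifying these unitaries over their classes, we see that $B_S/I_S$ is generated by the copy of $\cM_n$ and one unitary that commutes with it. This gives a surjective $*$-homomorphism from $C(\TT,\cM_n)$ onto $B_S/I_S$. The map $\Theta_n$ sends our matrix units to the standard ones and our unitary to $z\mapsto z1$, so it induces a left inverse of this surjection. Both maps are then isomorphisms.
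\end{proof}

A scalar function on the unitary part can now be lifted to an almost central element. For this we use the smallest cut algebra, and we write
\[
s_e^\circ=s_e(1-P_0-\dotsb-P_{N-1})
\]
for its generators.

\begin{lemma}\label{res:central}
Let $c_0\colon\TT\to[0,1]$ be continuous, and let $\eta>0$. There is a positive contraction $c\in B_{\{1,\dotsc,N\}}$ such that
\begin{enumerate}
\item $c$ commutes with all $q_\mu$ with $|\mu|=L$, and $cP_j=0$ for $1\leq j\leq N$;
\item $\norm{[c,s_e^\circ]}<\eta$ for all $e\in E^1$;
\item $\pi_z(c)\delta_x=c_0(z)\delta_x$ for all $x\in X_1$ and $z\in\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{1,\dotsc,N\}$. By Proposition~\ref{res:wold}, the central element $c_01$ of $C(\TT,\cM_1)$ lifts to a positive contraction $\widetilde c\in B_S$, and $[\widetilde c,B_S]\subseteq I_S$. Let $(e_i)$ be an approximate unit of $I_S$ that is quasicentral in $B_S$, and put $c_i=(1-e_i)\widetilde c\,(1-e_i)$. Then $[c_i,b]\to0$ for all $b\in B_S$, and $c_iP_j\to0$ for $j\in S$. Let $c_i'=\sum q_\mu c_iq_\mu$, summed over the $\mu$ of length $L$ such that $Z(\mu)$ misses $U_1\cup\dotsb\cup U_N$. Then $\norm{c_i'-c_i}\to0$ and $\Theta_1(c_i')=c_01$. For large $i$, the element $c=c_i'$ is as required.
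\end{proof}

\section{Construction of the two colours}\label{sec:colours}

\emph{Throughout this section, $m\geq1$ is a given integer, $d=|E^0|$, and $c_0$ is as in \eqref{eq:c0}.} We shall construct an almost central positive contraction $h$ for which multiplication by $h$ and by $1-h$ are both nearly flat. The choices are made in the following order: first a function $H$ on finite paths, then $N$, then $U$ and $L$, and finally $c$.

We start with some functions on $\ZZ$. For $i=0,1,2,3$, let
\[
\rho_i(k)=\min\{1,\max\{0,k/m-i\}\},
\]
so that $\rho_i$ climbs from $0$ to $1$ between $im$ and $(i+1)m$. Put $\tau=1-\rho_3$ and, for $t\in[0,1]$,
\[
f_t=\bigl(t+(1-t)\rho_2\bigr)\tau,\qquad g_t=t\rho_0\tau,\qquad g_{2-t}=\rho_0f_t .
\]
Since $f_1=\tau$, the two definitions of $g_1$ agree, and we obtain a path $(g_\theta)_{\theta\in[0,2]}$ with $\norm{g_\theta-g_{\theta'}}_\infty\leq|\theta-\theta'|$. All functions $f_t$ and $g_\theta$ take values in $[0,1]$, change by at most $1/m$ in each step, and vanish for $k\geq4m$. Also, $f_t(k)=t$ for $k\leq2m$, and $g_\theta(k)=0$ for $k\leq0$.

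Next we select the spare copies. A path $\alpha$ of length $d$ contains a cycle, so there are arbitrarily long paths with the same source and range as $\alpha$. For each such $\alpha$, choose paths $\alpha^{(0)},\dotsc,\alpha^{(2m)}$ of this kind. We require that all lengths $|\alpha^{(j)}|$ exceed $d+4m+1$, and that the lengths for any two different pairs $(\alpha,j)$ differ by more than $4m+1$. For a finite path $\nu$ and $t\in[0,1]$, define
\[
H(\nu,t)=\begin{cases}
f_t(|\nu|-d)&\text{if }|\nu|\leq d+4m,\\
g_{j/m}(|\mu|)&\text{if }\nu=\mu\alpha^{(j)}\text{ with }|\mu|\leq4m,\\
0&\text{otherwise.}
\end{cases}
\]
There is no ambiguity, because in the second case the length of $\nu$ determines $(\alpha,j)$. Put
\[
n=d+3m+1,\qquad N=4m+2+\max_{\alpha,j}|\alpha^{(j)}|.
\]
The following properties are read off from the definition.
\begin{enumerate}
\item[(H1)] $|H(e\nu,t)-H(\nu,t)|\leq1/m$ whenever $e\nu$ is a path.
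\item[(H2)] $H(\nu,t)=t$ if $|\nu|=0$, and $H(\nu,t)=0$ if $|\nu|\geq N-1$.
\item[(H3)] $1-H(\nu,t)=(1-t)\bigl(1-\rho_2(|\nu|-d)\bigr)$ if $|\nu|<n$. In particular, $H(\nu,t)=1$ if $|\nu|=n-1$.
\item[(H4)] $H(\nu,t)$ does not depend on $t$ if $|\nu|\geq n$.
\end{enumerate}

We apply Sections~\ref{sec:space} and~\ref{sec:wold} with this $N$, and take $c$ as in Lemma~\ref{res:central} with $\eta=1/m$. For $w\in E^0$, let $c_w=cP_0p_w$ be the part of $c$ on the wandering subspace at $w$. Functions of $c_w$ are formed in the corner with unit $P_0p_w$. We define
\[
h=c(1-P_0)+\sum_{|\nu|<N}s_\nu H(\nu,c_{r(\nu)})s_\nu^* .
\]
In the tensor product picture of Section~\ref{sec:space}, the sum is a joint function of the position $\nu$ on the first leg and of $c$ on the second. Finally, we put
\[
T_0(a)=h^{1/2}ah^{1/2},\qquad T_1(a)=(1-h)^{1/2}a(1-h)^{1/2}.
\]

\begin{lemma}\label{res:h}
The element $h$ is a positive contraction, and:
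\begin{enumerate}
\item $\norm{[h,s_e]}\leq2/m$ for all $e\in E^1$;
\item $h\in B_n\cap B_N$, $T_0(\cF)\subseteq B_N$, and $T_1(\cF)\subseteq B_n$;
\item $\pi_z(h)\delta_x=c_0(z)\delta_x$ for $x\in X_0$, and $\pi_z(h)\delta_x=H(\nu,c_0(z))\delta_x$ for $x=\nu u\in X_N\setminus X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{res:space} and Lemma~\ref{res:central}, $h$ is an orthogonal sum of positive contractions, and it commutes with all $P_j$. By (H2) and (H3), it agrees with $c$ on the range of $1-P_1-\dotsb-P_N$, and
\begin{equation}\label{eq:walls}
hP_{N-1}=hP_N=0,\qquad(1-h)P_{n-1}=0 .
\end{equation}

(1) The initial and the range projection of $s_e^\circ$ both lie under $1-P_1-\dotsb-P_{N-1}$. Here $h$ agrees with $c$, since both vanish on $P_N$. So $[h,s_e^\circ]=[c,s_e^\circ]$, which has norm less than $1/m$. For the remaining part of $s_e$ we have
\[
[h,s_e-s_e^\circ]=\sum_{|\nu|<N,\ s(\nu)=r(e)}s_{e\nu}\bigl(H(e\nu,c_{r(\nu)})-H(\nu,c_{r(\nu)})\bigr)s_\nu^* .
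\]
The summands have mutually orthogonal ranges and mutually orthogonal supports. By (H1), the sum has norm at most $1/m$.

(2) The elements $c$ and $H(\nu,c_{r(\nu)})$ lie in $B_{\{1,\dotsc,N\}}\subseteq B_n\cap B_N$. By \eqref{eq:in_cut}, every summand of $h$ lies in $B_N$, and those with $|\nu|<n$ lie in $B_n$. By (H4), a summand with $|\nu|\geq n$ is a scalar multiple of $s_\nu P_0s_\nu^*$, which lies in $B_n$ by the choice of $L$. Hence $h\in B_n\cap B_N$. By \eqref{eq:walls}, we may replace $s_e$ with $s_e(1-P_{N-1})\in B_N$ in $T_0(s_e)$, and with $s_e(1-P_{n-1})\in B_n$ in $T_1(s_e)$.

(3) This follows from part~(3) of Lemma~\ref{res:central}, since $X_0\subseteq X_1$ and $u\in X_1$.
\end{proof}

It remains to study the two maps on the unitary parts of the cut algebras. For $x\in X_N$, put $k(x)=|\nu|-d$ if $x=\nu u$ as in Proposition~\ref{res:space}, and $k(x)=-d$ if $x\in X_0$. Composing with $k$, we regard $\rho_i$, $\tau$, $f_t$, and $g_\theta$ as diagonal matrices. One of the colours is easy, because for it the dependence on $z$ and on the position is a product.

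\begin{proposition}\label{res:colour_one}
The map $T_1$ is $(\cF,2/m)$-flat.
\end{proposition}

\begin{proof}
By Lemma~\ref{res:h} and (H3), we have $\Theta_n(1-h)(z)=(1-c_0(z))(1-\rho_2)$. Since $\ell^2(X_n)$ reduces $\pi_z(h)$, it follows that
\[
\Theta_nT_1(a)=(1-c_0)\,(1-\rho_2)^{1/2}\Theta_n(a)(1-\rho_2)^{1/2}.
\]
This map is $(\cF,1/m)$-flat by \eqref{eq:lipschitz} and Lemma~\ref{res:arcs}. Now use Propositions~\ref{res:lifting} and~\ref{res:wold}.
\end{proof}

For the other colour there is no such product form, and the spare copies come into play. We shall use them to exchange $f_t$ for the product $t\tau$.

\begin{proposition}\label{res:colour_zero}
The map $T_0$ is $(\cF,22m^{-1/2})$-flat.
\end{proposition}

\begin{proof}
By Lemma~\ref{res:h} and Propositions~\ref{res:lifting} and~\ref{res:wold}, it is sufficient to prove that $\Theta_NT_0$ is $(\cF,11m^{-1/2})$-flat. We first write this map as a direct sum. Put
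\[
K=\{x\in X_N: k(x)\leq4m\},\qquad Y=\{x\in K:k(x)\geq0\}.
\]
Each $x\in Y$ is uniquely of the form $\mu\alpha u$, with $|\alpha|=d$ and $|\mu|=k(x)$. For $j=0,\dotsc,2m$, let $\iota_j(x)=\mu\alpha^{(j)}u$. By Proposition~\ref{res:space}, this is a point of $X_N$ in the same class as $x$. The map $\iota_j$ is injective; let $Y_j$ be its range, and identify $\ell^2(Y_j)$ with $\ell^2(Y)$ by means of $\iota_j$.

The conditions on the lengths of the paths $\alpha^{(j)}$ have two consequences. Firstly, the sets $K,Y_0,\dotsc,Y_{2m}$ are disjoint, and $x$ and $ex$ never lie in two different ones. Secondly, if $x\in Y$, then $ex$ is a path in $Y$ precisely when $e\iota_j(x)$ is a path in $Y_j$, and in that case $\iota_j(ex)=e\iota_j(x)$.

Let $a_K(z)$ be the compression of $\Theta_N(a)(z)$ to $\ell^2(K)$. For $a\in\cF$, the compression to $\ell^2(Y)$ does not depend on $z$, since $Y$ contains no base point, and we denote it by $a_Y$. By the above, the compression to each $\ell^2(Y_j)$ equals $a_Y$ as well. Put $R_\theta(a)=g_\theta^{1/2}a_Yg_\theta^{1/2}$. Writing $t=c_0(z)$, we obtain from part~(3) of Lemma~\ref{res:h} that, for $a\in\cF$,
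\begin{equation}\label{eq:sum}
\Theta_NT_0(a)(z)=f_t^{1/2}a_K(z)f_t^{1/2}\oplus R_0(a)\oplus R_{1/m}(a)\oplus\dotsb\oplus R_2(a)\oplus0 .
\end{equation}
The summands act on $\ell^2(K)$, on $\ell^2(Y_0),\dotsc,\ell^2(Y_{2m})$, and on the orthogonal complement of all these. We shall conjugate \eqref{eq:sum} by three unitaries.

If $|\theta-\theta'|\leq1/m$, then $\norm{g_\theta^{1/2}-g_{\theta'}^{1/2}}\leq m^{-1/2}$, so that $\norm{R_\theta(a)-R_{\theta'}(a)}\leq2m^{-1/2}$. Let the matrices $v_\theta$ from Lemma~\ref{res:ladder} act on $\bigoplus_j\ell^2(Y_j)$, and extend them by the identity. Then conjugation by $v_t$ has the effect of replacing the summand $R_0(a)$ in \eqref{eq:sum} with $R_t(a)$, up to an error of at most $4m^{-1/2}$.

The second unitary $w$ rotates the pair $\delta_x,\delta_{\iota_0(x)}$ through the angle $\frac\pi2\rho_1(k(x))$ for each $x\in Y$, and it fixes all other basis vectors. We claim that, on $\ell^2(K)\oplus\ell^2(Y_0)$,
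\begin{gather}
w(f_t\oplus g_t)w^*=t\tau\oplus g_{2-t},\label{eq:swap}\\
\norm{[w,a_K(z)\oplus a_Y]}\leq\frac{\pi}{2m}\qquad(a\in\cF).\label{eq:slow}
\end{gather}
We check \eqref{eq:swap} pointwise. Where $k\leq m$, the unitary $w$ is the identity, $f_t=t=t\tau$, and $g_t=t\rho_0=g_{2-t}$. Where $m\leq k\leq2m$, all four functions equal $t$. Where $k\geq2m$, the unitary $w$ is a quarter turn, $g_t=t\tau$, and $g_{2-t}=f_t$.

For \eqref{eq:slow} we may suppose that $a=s_e$. Let $V_x=\CC\delta_x\oplus\CC\delta_{\iota_0(x)}$ for $x\in Y$, and $V_x=\CC\delta_x$ for $x\in K\setminus Y$. These spaces reduce $w$. The operator $a_K(z)\oplus a_Y$ maps $V_x$ into $V_{ex}$ if $ex$ is a path in $K$, and annihilates $V_x$ otherwise. As $x\mapsto ex$ is injective, we can estimate the commutator on each $V_x$ separately. Suppose that $ex\in K$. If $x\in Y$, then the block from $V_x$ to $V_{ex}$ is the identity matrix, and the two angles differ by at most $\pi/(2m)$. If $x\notin Y$, then $k(ex)\leq0$, and $w$ is the identity on both spaces. This proves the claim.

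It follows from \eqref{eq:swap} and \eqref{eq:slow} that, up to an error of at most $\pi/(2m)$, conjugation by $w$ turns
\[
f_t^{1/2}a_K(z)f_t^{1/2}\oplus R_t(a)\qquad\text{into}\qquad t\,\tau^{1/2}a_K(z)\tau^{1/2}\oplus R_{2-t}(a).
\]
It leaves the other summands unchanged. Thirdly, by Lemma~\ref{res:ladder} again, conjugation by $v_{2-t}^*$ has the effect of replacing $R_{2-t}(a)$ with $R_0(a)$, up to an error of at most $4m^{-1/2}$.

Put $W(z)=v_{2-c_0(z)}^*\,w\,v_{c_0(z)}$. This depends continuously on $z$ and only mixes points of the same class, so $W$ is a unitary in $C(\TT,\cM_N)$. We have shown that, for $a\in\cF$,
\[
\bigl\lVert W\,\Theta_NT_0(a)\,W^*-c_0\Psi(a)\oplus R(a)\oplus0\bigr\rVert\leq8m^{-1/2}+\frac{\pi}{2m}.
\]
Here $\Psi(a)(z)=\tau^{1/2}a_K(z)\tau^{1/2}$, and $R(a)$ is the compression of $\Theta_NT_0(a)(1)$ to $\bigoplus_j\ell^2(Y_j)$, regarded as a constant function. Both $\Psi$ and $R$ are c.p.c.\ maps on all of $A$. By Lemma~\ref{res:arcs}, $c_0\Psi$ is $(\cF,1/m)$-flat as a map into the corner that belongs to $K$. The map $R$ takes its values in a finite dimensional subalgebra of an orthogonal corner. Hence $c_0\Psi\oplus R\oplus0$ is $(\cF,1/m)$-flat, and so is its conjugate by $W^*$. Since $8m^{-1/2}+\pi/(2m)+1/m<11m^{-1/2}$, the proof is complete.
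\end{proof}

\section{Nuclear dimension and examples}\label{sec:dimension}

We now leave the fixed context and allow arbitrary graphs. Recall from \cite[Section~2]{WZ10} that the nuclear dimension does not increase on passing to a quotient or to an inductive limit, that it is invariant under stable isomorphism, and that a separable \Cs-algebra has nuclear dimension zero if and only if it is AF.

\begin{theorem}[Nuclear dimension of graph algebras]\label{res:main}
Let $E$ be a directed graph. Then $\dimnuc C^*(E)\leq1$. If $E$ is countable, then equality holds if and only if $E$ contains a cycle.
\end{theorem}

\begin{proof}
Suppose first that $E$ is finite and has no sinks. For each $m$, Section~\ref{sec:colours} provides $h$, $T_0$, and $T_1$. We have $T_0(1)+T_1(1)=1$. Since $\norm{[h,s_e]}\leq2/m$, polynomial approximation shows that $[h^{1/2},s_e]$ and $[(1-h)^{1/2},s_e]$ tend to zero as $m\to\infty$. Hence $T_0(s_e)+T_1(s_e)\to s_e$. By Propositions~\ref{res:colour_one} and~\ref{res:colour_zero}, there is therefore a sequence of maps with two colours, $\Phi_m=\varphi_0\psi_0+\varphi_1\psi_1$, such that $\Phi_m(a)\to a$ for all $a\in\cF$. By Lemma~\ref{res:generators}, $\dimnuc C^*(E)\leq1$.

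Now let $E$ be arbitrary. For a finite subgraph $F$, let $A_F$ be the \Cs-subalgebra of $C^*(E)$ that is generated by the $p_v$ with $v\in F^0$ and the $s_e$ with $e\in F^1$. These subalgebras form a directed family with dense union. It is thus enough to show that $A_F$ is a quotient of the algebra of a finite graph without sinks, for which we use a construction from \cite{MT}.

Add to $F$ a vertex $v'$ for each $v\in F^0$, and an edge $e'$ from $s(e)$ to $r(e)'$ for each $e\in F^1$. Put
\[
\widetilde p_v=\sum_{e\in F^1,\ s(e)=v}s_es_e^*,\qquad\widetilde p_{v'}=p_v-\widetilde p_v,\qquad
\widetilde s_e=s_e\widetilde p_{r(e)},\qquad\widetilde s_{e'}=s_e\widetilde p_{r(e)'} .
\]
Then add a loop at each sink of the new graph, and assign to it the projection of its vertex. The result is a Cuntz--Krieger family, with zero elements allowed, for a finite graph without sinks. It generates $A_F$, because $p_v=\widetilde p_v+\widetilde p_{v'}$ and $s_e=\widetilde s_e+\widetilde s_{e'}$. This proves the bound.

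The last statement holds because the algebra of a countable graph is AF if and only if the graph has no cycle; see \cite{KPR,DT}.
\end{proof}

Several other classes of algebras are covered by the theorem.

\begin{corollary}
Every Cuntz--Krieger algebra, every Exel--Laca algebra over a countable index set, and the \Cs-algebra of every countable ultragraph has nuclear dimension at most one. For $0<q<1$, the algebras $C(S_q^{2n+1})$ of the odd dimensional quantum spheres have nuclear dimension one.
\end{corollary}

\begin{proof}
Cuntz--Krieger algebras, in their universal form, are graph algebras. By \cite{KMST}, each Exel--Laca algebra and each ultragraph algebra as in the statement is stably isomorphic to a graph algebra. By \cite{HS}, $C(S_q^{2n+1})$ is the algebra of a finite graph with a loop at each vertex.
\end{proof}

\begin{example}
Let $E$ have two vertices $v$ and $w$, a loop $a$ at $v$, a loop $b$ at $w$, and one edge $e$ from $v$ to $w$. Then $C^*(E)\cong C(\mathrm{SU}_q(2))$ for $0<q<1$; see \cite{HS}. This algebra is an extension of $C(\TT)$ by $C(\TT)\otimes\cK$, for which the general estimate gives four colours. The graph fails Condition~(K), the algebra is not stably finite, and the ideal is neither elementary nor purely infinite.

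Here $X$ consists of $a^\infty$, $b^\infty$, and the paths $a^jeb^\infty$ with $j\geq0$. For every $N$ we can take $U=\{eb^\infty\}$, and then $X_0=\{a^\infty,b^\infty\}$. The two circles play different roles. The circle of $a^\infty$ is approached as $j\to\infty$. After the cut it is the symbol space of a Toeplitz extension, which Proposition~\ref{res:lifting} takes care of. The circle of $b^\infty$ acts on the wandering subspace, and hence on all its translates along the paths $a^j$. For the division of this circle to be given up at large $j$, one needs the function $H$, whose spare copies are simply later stretches of the ray $(a^jeb^\infty)_{j\geq0}$. Both steps are carried out with the same two colours, and so $\dimnuc C(\mathrm{SU}_q(2))=1$.
\end{example}

\end{document}
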